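# Duality, Fluxes and Discrete Theta Angles in Supersymmetric $so(N)$ Gauge Theories on $S^3/\Gamma$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the supersymmetric indices of $so(N)$ gauge theory with $N_f\geq N-1$ vectors and of its magnetic $so(N_f-N+4)$ dual agree on $S^3/\Gamma\times S^1$, for all $N\geq3$ and every finite $\Gamma\subset SU(2)$, Abelian or not. All topological sectors are included, with backgrounds for charge conjugation, the one-form symmetry and an orthogonal flavor bundle. The duality shifts the magnetic flux by the electric flux. It follows that $Spin$ is exchanged with $SO_-$ and that $SO_+$ is mapped to $SO_+$. For lens spaces this proves the identities tested by Razamat and Willett, including the sectors recently left open by Kels and Yamazaki. We also obtain the maps for $O(N)$ and $Pin^\pm(N)$, and the identity required by the dyonic dual. The proof uses an expansion around infinite rank in which the duality holds term by term.

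## 1. Introduction

The $so(N)$ theory with $N_f$ quarks in the vector representation has a magnetic description with gauge algebra $so(\tilde N)$, where $\tilde N=N_f-N+4$ [1,2]. Intriligator and Seiberg [2] used it to study confinement and oblique confinement, and found a third, dyonic description for $N_f=N-1$. They stated the duality for Lie algebras. For each algebra there are three theories, $Spin(N)$, $SO(N)_+$ and $SO(N)_-$. Aharony, Seiberg and Tachikawa [3], building on [4], argued that

$$Spin(N)\leftrightarrow SO(\tilde N)_-,\qquad SO(N)_+\leftrightarrow SO(\tilde N)_+,\qquad SO(N)_-\leftrightarrow Spin(\tilde N).\tag{1.1}$$

The coupling of this proposal to one-form backgrounds was worked out in [5].

Exact evidence for (1.1) has been incomplete. The indices on $S^3$ are known to agree [6], but they do not distinguish the three theories. The lens space index [7] does, and Razamat and Willett [8] tested (1.1) by expanding it in examples. The strongest result we know is that of Kels and Yamazaki [9]. They proved the equality on $S^3/\mathbb Z_r$ for odd $r$, where the three theories are again indistinguishable. For even $r$ they proved it for the equal-weight sum over holonomies in a common maximal torus. They left open the remaining sectors, which are needed for (1.1).

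Here we settle this problem for all finite $\Gamma\subset SU(2)$ and all $N,\tilde N\geq3$. We find the following.

Let $Z[A,B]$ be the index in a background $A$ for charge conjugation and a background $B$ for the magnetic one-form symmetry. Let $\mathcal F$ be a flat orthogonal flavor bundle. Our main result is

$$Z[A,B]=(-1)^{\int \frac12\mathfrak P(B)+B\,(A\tilde A+w_2(\mathcal F))}\;I_M\;\tilde Z[\tilde A,B],\qquad \tilde A=A+w_1(\mathcal F).\tag{1.2}$$

Here $\mathfrak P$ is the Pontryagin square, $I_M$ is the index of the mesons, and $\tilde Z$ is that of the magnetic gluons and quarks.

For trivial $A$ and $\mathcal F$, (1.2) gives the three equalities (1.1), with the counterterm expected from [5]. The other terms determine the duals of the $O(N)$ and $Pin^\pm(N)$ theories and the action of the discrete axial symmetry. Related maps are known in three dimensions [10].

For $N_f=N-1$ the index is invariant under gauging the one-form symmetry, as the dyonic dual requires.

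The proofs in [6,9] specialize transformations of symplectic type, whose proofs rest on determinants of theta functions. We argue differently, and use no elliptic hypergeometric identity. We write the finite rank integral as a sum of shifted Gaussian averages. This is the method of Murthy's giant graviton expansion [11], based on the formulas of Geronimo–Case, Borodin–Okounkov and Basor–Ehrhardt [12]. What we add is that each term is invariant under an inversion of its integration variables, if the gauge holonomy is changed by the affine Cartan matrix of $\Gamma$. The Stiefel–Whitney classes of this change give the sign in (1.2).

Our statements are identities between explicitly defined integrals. They test the infrared duality and are not a derivation of it. We do not treat complex flavor holonomies or $\tilde N\leq2$, both of which are allowed in [9] for the sectors considered there.

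Section 2 defines the indices and collects the topology we need. Section 3 derives the expansion, and section 4 proves (1.2). Sections 5 and 6 discuss the global forms and the dyonic dual.

## 2. Preliminaries

### 2.1. Characters and some conventions

We identify representations of $\Gamma$ with their characters, and $\rho$ always denotes a complex irreducible one. For a class function $R$ put

$$\langle R\rangle=\frac1{|\Gamma|}\sum_\gamma R(\gamma),\quad R_\rho=\langle R\rho^*\rangle,\quad (\psi R)(\gamma)=R(\gamma^2),\quad(\psi^\dagger R)(\gamma)=\sum_{\delta^2=\gamma}R(\delta).$$

Then $\langle R\,\psi R'\rangle=\langle R'\,\psi^\dagger R\rangle$. The components of $\nu=\psi^\dagger1$ are $\nu_\rho=1,-1,0$ for real, pseudoreal and complex $\rho$.

A self-dual virtual representation is *real* if its pseudoreal multiplicities are even. It is *symplectic* if its real multiplicities are even. The product of a real and a symplectic representation is symplectic, and $\langle R\rangle$ is even for symplectic $R$.

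Let $v$ be the defining two dimensional representation, which is symplectic. Define

$$D=2-v,\qquad u=\psi^\dagger(2+v),\qquad h(R)=\frac1{|\Gamma|}\sum_{\gamma\neq1}\frac{R(1)-R(\gamma)}{D(\gamma)}.$$

Multiplication by $D$ is the affine Cartan matrix, and $u(1)=4$. For class functions $\varphi$ and $k$,

$$h(\varphi u)=h(\psi\varphi),\qquad h(\varphi Dk)=-\langle\varphi k\rangle\qquad\text{if }\varphi(1)=0.\tag{2.1}$$

The second identity is immediate. The first follows from $D(\delta^2)=D(\delta)(2+v(\delta))$.

The fugacities $p,q$ must commute with $\Gamma$. Put $K=\kappa^2=pq$. For cyclic $\Gamma$, with $v=\omega+\omega^{-1}$, let $V=p\omega+q\omega^{-1}$. Otherwise $p=q=\kappa$ and $V=\kappa v$. In both cases

$$\Delta=1-V+K,\qquad V^*=V/K,$$

where a star dualizes representations and inverts fugacities.

A subscript $n$ raises all fugacities, including gauge eigenvalues, to the $n$-th power. It does not act on $\Gamma$, whereas $\psi$ acts only on $\Gamma$. Thus $S^2R=\frac12(R^2+\psi R_2)$ and $\Lambda^2R=\frac12(R^2-\psi R_2)$. We write ${\rm PE}\langle R\rangle=\exp\sum_{n\geq1}\langle R_n\rangle/n$.

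### 2.2. The electric and magnetic indices

Let the flavor holonomy on $\Sigma=S^3/\Gamma$ be $f=\sum_j\phi_j$, a sum of orthogonal representations of total dimension $N_f$. Give $\phi_j$ the fugacity $y_j=\eta_j\kappa^{1/2+\xi_j}$, with $\eta_j=\pm1$ and $\xi_j$ complex. Put

$$F=\sum_jy_j\phi_j,\qquad\tilde F=\kappa F^*,\qquad\xi=\sum_j\xi_j\phi_j.$$

The fugacities include the R charge, and anomaly cancellation is the condition

$$\xi(1)=\tfrac12(\tilde N-N).\tag{2.2}$$

The pair $(f,\eta)$ defines the flat bundle $\mathcal F$ on $\Sigma\times S^1$. Taking all $\phi_j=1$ and $\eta_j=1$ gives the usual index with arbitrary $SU(N_f)$ fugacities. We work in the region

$$|p|,|q|<1,\qquad|\kappa|<|y_j|<1.\tag{2.3}$$

A flat $O(N)$ connection is a real representation $E$ of dimension $N$, together with an element $g$ of its commutant $\mathcal G_E$. This group has a factor $O(E_\rho)$ for each real $\rho$, a factor $Sp(E_\rho)\subset U(E_\rho)$ for each pseudoreal $\rho$, and a factor $U(E_\rho)$ for each complex pair. Write $E_g=\sum_\rho\rho\,{\rm tr}\,g_\rho$. The weight of the connection is $\kappa^{\epsilon(E)}P(E_g)$, where

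$$P(X)={\rm PE}\big\langle GX+(1-C)\Lambda^2X\big\rangle,\qquad G=\frac{F-KF^*}\Delta,\qquad C=\frac{1-K}\Delta.\tag{2.4}$$

The exponent $\epsilon$ is the zero point energy. A chiral multiplet in a real representation $R$, with fugacity $\pm y$, contributes $(\kappa/y)^{h(R)}$. The vector multiplet contributes $\kappa^{-h(\Lambda^2E)}$. For $\Gamma=\mathbb Z_r$ one has $h(\omega^m)=m(r-m)/2r$, and these are the factors of [7,8]; for non-Abelian $\Gamma$ see [13]. We omit the holonomy independent Casimir energy, which is fixed by the 't Hooft anomalies.

No phase is attached to an eigenvalue $-1$ of $g$ or $\eta$. This is the normalization in which a multiplet that admits a mass term contributes one, and it fixes what we mean by $SO(N)_+$.

For the electric theory, the magnetic gauge theory and the mesons these rules give

$$\epsilon(E)=h\big((\tfrac12f-\xi)E-\Lambda^2E\big),\quad\tilde\epsilon(\tilde E)=h\big((\tfrac12f+\xi)\tilde E-\Lambda^2\tilde E\big),\quad\epsilon_M=-h(\xi f+\psi\xi),\tag{2.5}$$

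and

$$I_M=\kappa^{\epsilon_M}\,{\rm PE}\Big\langle\frac{S^2F-KS^2F^*}\Delta\Big\rangle .$$

Tilded quantities are obtained by replacing $(N,F)$ with $(\tilde N,\tilde F)$.

### 2.3. Background fields and fluxes

Cohomology has $\mathbb Z_2$ coefficients, and we identify $H^1(\Sigma)$ with the sign characters of $\Gamma$. Let $\mathcal E$ be the bundle on $\Sigma\times S^1$ defined by $(E,g)$. For $A\in H^1(\Sigma\times S^1)$ and $B\in H^2(\Sigma\times S^1)$ define

$$Z[A,B]=2\sum_E\kappa^{\epsilon(E)}\int_{\mathcal G_E}dg\;\delta_{w_1(\mathcal E),A}\,(-1)^{\int Bw_2(\mathcal E)}P(E_g),\tag{2.6}$$

with normalized Haar measure. The factor 2 makes $Z[0,0]$ the index of $SO(N)_+$.

**Theorem.** *For every finite $\Gamma\subset SU(2)$, all $N,\tilde N\geq3$ with $N_f=N+\tilde N-4$, all flavor data obeying (2.2) and (2.3), and all $A$ and $B$, the functions (2.6) satisfy (1.2).*

To prove it we separate space from time. Let $\sigma$ be the Möbius bundle on $S^1$ and $t=w_1(\sigma)$. The $-1$ eigenspace of $g$ is a real representation $E^-$ of $\Gamma$. Let $d(g)$ be its dimension mod 2 and $\alpha(g)=w_1(E^-)$. Topologically $\mathcal E=E+E^-\otimes(\sigma-1)$. Since $t^2=0$, the Whitney formula gives

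$$w_1(\mathcal E)=a+t\,d(g),\qquad w_2(\mathcal E)=m+t\,\big(\alpha(g)+d(g)a\big),\tag{2.7}$$

where $a=w_1(E)$, and $m=w_2(E)$ is the magnetic flux. The same formulas define $a_F,m_F,d_F,\alpha_F$ for $\mathcal F$.

Fix a baryon parity $\beta\in\mathbb Z_2$ and an electric flux $e\in H^2(\Sigma)$. For a real representation $\phi$ put $[\phi]=\beta\dim\phi+\int_\Sigma e\,w_1(\phi)$ mod 2. These data determine a character of $\mathcal G_E$,

$$\chi(g)=(-1)^{\beta d(g)+\int e\,\alpha(g)}=\prod_{\rho\ {\rm real}}(\det g_\rho)^{[\rho]}.$$

Similarly $\chi(\eta)=\prod_j\eta_j^{[\phi_j]}=(-1)^{\beta d_F+\int e\alpha_F}$. The index at fixed fluxes is

$$I(a,m;\beta,e)=\sum_{w_1(E)=a,\ w_2(E)=m}\kappa^{\epsilon(E)}\int_{\mathcal G_E}dg\,\chi(g)P(E_g).\tag{2.8}$$

For $A=a+td$ and $B=e+tb$, (2.7) gives

$$Z[A,B]=\sum_{m,\beta}(-1)^{\beta d+\int_\Sigma(bm+dea)}\,I(a,m;\beta,e).\tag{2.9}$$

We also need $\mathfrak q(B)=\frac12\int\mathfrak P(B)$ mod 2. On the spin manifold $\Sigma\times S^1$ it obeys $\mathfrak q(B+B')=\mathfrak q(B)+\mathfrak q(B')+\int BB'$, and it vanishes on classes pulled back from $\Sigma$. It also vanishes on $w_2$ of a flat $SO(3)$ bundle, because there $\mathfrak P(w_2)=p_1=0$ mod 4. The flat bundle $b\oplus\sigma\oplus b\sigma$ has $w_2=b^2+tb$. Therefore

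$$\mathfrak q(e+tb)=\int_\Sigma(be+b^3).\tag{2.10}$$

For lens spaces this is eq. (2.35) of [8].

### 2.4. Two facts about flat bundles on $\Sigma$

Let $\mathcal K(\beta,e)$ be the set of self-dual virtual representations $k$ with $\langle\phi k\rangle=[\phi]$ mod 2 for all real $\phi$. Equivalently, $k_\rho=[\rho]$ mod 2 for all real $\rho$. It is a coset of the group $\mathcal K(0,0)$ of symplectic virtual representations. The first fact is

$$k\in\mathcal K(\beta,e)\quad\Longrightarrow\quad Dk\text{ is real},\quad w_1(Dk)=0,\quad w_2(Dk)=e.\tag{2.11}$$

For symplectic $k$, the representations $vk$ and $2k$ are the complexifications of $v\otimes_{\mathbb H}k$ and $\mathbb H\otimes_{\mathbb H}k$. A quaternionic line bundle on a three-manifold is trivial, so $Dk$ is real and stably trivial on $\Sigma$. It is therefore enough to check one element of each coset. Adding the regular representation changes $\beta$ and does not change $Dk$, so we may take $\beta=0$ and $e\neq0$.

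Choose $\gamma\in\Gamma$ whose homology class is Poincaré dual to $e$. Its order is even. Let $\Gamma'$ be the cyclic group it generates, and $\lambda$ the character with $\lambda(\gamma)=-1$. Take $k={\rm Ind}_{\Gamma'}^\Gamma\lambda$. Then $\langle\phi k\rangle$ counts the eigenvalues $-1$ of $\phi(\gamma)$, so $k\in\mathcal K(0,e)$.

Writing $v|_{\Gamma'}=\omega+\omega^{-1}$, we have $Dk=R+R^*$ with $R={\rm Ind}(\lambda-\lambda\omega)$. Hence $Dk$ is real and orientable, with $w_2=c_1(R)$ mod 2. The class $-c_1(R)$ is the transfer of $c_1(\omega)$ from $S^3/\Gamma'$. There $c_1(\omega)$ is dual to the circle on which one coordinate of $\mathbb C^2$ vanishes, and this circle generates $\Gamma'$. Its transfer is thus dual to $\gamma$ mod 2, which proves (2.11).

The second fact is

$$u\text{ is real},\qquad w_1(u)=0,\qquad\int_\Sigma b\,s=\int_\Sigma b^3\ \text{ for all }b\in H^1(\Sigma),\qquad s\equiv w_2(u).\tag{2.12}$$

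If $|\Gamma|$ is odd, every self-dual representation is real and $H^1=H^2=0$. Otherwise $-1\in\Gamma$, so $\psi^\dagger v=0$ and $u=2\nu$, which is real and orientable.

For the last assertion we use a known result: the kernel of $RO(\Gamma)\to KO(\Sigma)$ consists of the $Dk$ with $k$ symplectic. This is the Gysin sequence of equivariant $KO$-theory [14]. Real bundles on a three-manifold are stably classified by $w_1$ and $w_2$. With (2.11), it follows that any real orientable virtual representation $R$ of dimension zero equals $Dk$ for some $k\in\mathcal K(0,w_2(R))$. By (2.1),

$$h\big((1-b)R\big)=-\langle(1-b)k\rangle=\int_\Sigma b\,w_2(R)\mod2.$$

Again by (2.1), $h((1-b)u)=h(\psi(1-b))=0$. So the left side takes the same value, $h(4b-4)$, for $R=u-4$ and for $R=2b-2$. Since $w_2(2b)=b^2$, this proves (2.12).

## 3. The electric theory; an expansion around infinite rank

Put $R_Q=(\tilde N-2)/N_f$, which lies strictly between 0 and 1. Write $y_j=\eta_j\kappa^{R_Q}e^{\mu_j}$, so that (2.2) reads $\sum_j\mu_j\dim\phi_j=0$. At fixed $p/q$ and $\mu_j$, each index is a convergent series in a fractional power of $\kappa$ for small $\kappa$. The indices are holomorphic in $\log p,\log q,\mu_j$ on the convex region (2.3). It is therefore enough to prove the theorem for formal series in $\kappa$.

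Each coefficient of $P(X)$ is a polynomial in the components of the $X_n$. For $X=E_g$ these components are the traces ${\rm tr}\,g_\rho^n$.

### 3.1. Group integrals as shifted Gaussian averages

Define a linear functional $\mathbb E$ on such polynomials by the generating function

$$\mathbb E\,{\rm PE}\langle xX\rangle={\rm PE}\langle S^2x\rangle .$$

It is the Gaussian average with formal weight $\prod_n\exp\big(-\langle(X_n-\nu^{(n)})^2\rangle/2n\big)$, where $\nu^{(n)}=\nu$ for even $n$ and $\nu^{(n)}=0$ for odd $n$.

Let $\mathcal K_+$ consist of the $k\in\mathcal K(\beta,e)$ with all $k_\rho\geq0$. For such $k$, introduce independent diagonal $k_\rho\times k_\rho$ matrices $w_\rho$, and set $W=\sum_\rho\rho\,{\rm tr}\,w_\rho$. The symbol $\oint dW$ means the constant term after multiplication by $\prod_\rho\frac1{k_\rho!}\prod_{i\neq j}(1-w_{\rho,i}/w_{\rho,j})$. For a polynomial $O$ and any real *virtual* representation $E$ define

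$$\mathcal L_{E,k}[O]=(-1)^{\langle Ek+\Lambda^2k\rangle}\oint dW\prod_\rho(\det w_\rho)^{(E+k-\nu)_\rho}\;{\rm PE}\langle W^2\rangle\;\mathbb E\,O(X+W-W^*),\tag{3.1}$$

with ${\rm PE}\langle W^2\rangle$ expanded in positive powers of $w$. We will show that only finitely many $k$ contribute, and that

$$\sum_{k\in\mathcal K_+}\mathcal L_{E,k}[O]=\begin{cases}\int_{\mathcal G_E}dg\,\chi(g)\,O(E_g)&\text{if all }E_\rho\geq0,\\0&\text{otherwise.}\end{cases}\tag{3.2}$$

It suffices to take $O={\rm PE}\langle-xX\rangle$, where each $x_\rho$ is a sum of $\ell$ variables and $\ell>\max|E_\rho|$. Indeed, the Taylor coefficients of this function are products of elementary symmetric functions, which span all polynomials as $\ell$ grows. Then

$$\mathbb E\,O(X+W-W^*)={\rm PE}\langle\Lambda^2x-xW+xW^*\rangle .$$

The constant term is a contour integral on circles with $|x|<|w|<1$. There is no pole at the origin, because $\ell+E_\rho-\nu_\rho\geq0$. The residues set the eigenvalues of $w_\rho$ equal to a subset $z_\rho$ of the variables in $x_\rho$, so $k_\rho\leq\ell$. At such a residue the measure and ${\rm PE}\langle xW^*\rangle$ combine into ${\rm PE}\langle(x-z)z^*\rangle$. Moreover, as rational functions,

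$$(-1)^{\langle\Lambda^2k\rangle}\prod_\rho(\det w_\rho)^{k_\rho-\nu_\rho}\,{\rm PE}\langle W^2\rangle={\rm PE}\langle S^2W+\Lambda^2W^*\rangle .$$

The left side of (3.2) is therefore

$$\sum_z\ \prod_\rho\prod_{x_i\in z_\rho}(-x_i)^{E_\rho}\;{\rm PE}\big\langle\Lambda^2(x-z+z^*)\big\rangle,\tag{3.3}$$

where $|z_\rho|=|z_{\rho^*}|$, and $|z_\rho|=[\rho]$ mod 2 for real $\rho$.

This sum factorizes over the factors of $\mathcal G_E$. Its factors are the right sides of the following classical formulas, which hold for $n\geq0$ by skew Howe duality [15]:

$$\begin{aligned}
\int_{O(n)}(\det g)^j\prod_i\det(1-x_ig)&=\sum_{|z|=j\ {\rm mod}\ 2}\ \prod_{x_i\in z}(-x_i)^n\ {\rm PE}\big[\Lambda^2(x-z+z^*)\big],\\
\int_{Sp(n)}\prod_i\det(1-x_ig)&=\sum_z\ \prod_{x_i\in z}x_i^n\ {\rm PE}\big[S^2(x-z+z^*)\big],\\
\int_{U(n)}\prod_i\det(1-x_ig)\det(1-x_i'g^{-1})&=\sum_{|z|=|z'|}\ \prod_{\zeta\in z\cup z'}\zeta^n\ {\rm PE}\big[(x-z+z'^*)(x'-z'+z^*)\big].
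\end{aligned}$$

This proves the first case of (3.2).

Up to monomials, the three right sides are Weyl's character formula for $so(2\ell)$, $sp(2\ell)$ and $gl(2\ell)$. The highest weights are $(\frac n2,\dots,\frac n2,\pm\frac n2)$, $(\frac n2,\dots,\frac n2)$ and $(n^\ell,0^\ell)$. Suppose $-\ell<n<0$ and add the Weyl vector. The first weight then has two entries of equal absolute value. The second has a zero entry, since $n$ is even. The third has two equal entries. The Weyl numerator vanishes each time, which proves the second case.

### 3.2. The Gaussian average

We now apply (3.1) to $P$, and put $Y=W-W^*$. The terms of $\log P(X)$ containing $X_n$ are

$$\frac1n\Big\langle(J_n-\nu^{(n)})X_n+\tfrac12(1-C_n)X_n^2\Big\rangle,\qquad J_n=\begin{cases}G_n&n\text{ odd},\\G_n+\psi^\dagger C_{n/2}&n\text{ even}.\end{cases}$$

Completing the square gives

$$\mathbb E\,P(X+Y)=\mathcal N(F)\exp\sum_n\frac1n\Big\langle\Big(\frac{J_n}{C_n}-\nu^{(n)}\Big)Y_n+\frac12\Big(\frac1{C_n}-1\Big)Y_n^2\Big\rangle,$$

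$$\mathcal N(F)=\prod_n(\det C_n)^{-1/2}\exp\frac1{2n}\Big\langle\frac{J_n^2}{C_n}-(\nu^{(n)})^2\Big\rangle.\tag{3.4}$$

The determinant is that of multiplication by $C_n$ on class functions. These formulas hold order by order, since $G$ and $1-C$ have positive order in $\kappa$.

The denominator $\Delta$ now drops out of the terms involving $Y$. Using $\Delta_{2n}(\delta^2)=\Delta_n(\delta)\big(1+V_n(\delta)+K^n\big)$,

$$\frac GC=\frac{F-KF^*}{1-K},\qquad\frac1C-1=\frac{2K-V}{1-K},\qquad\frac{\psi^\dagger C_n}{C_{2n}}=\nu+\frac{\psi^\dagger V_n}{1+K^n}.$$

With $Y^2=S^2Y+\Lambda^2Y$ and $\psi Y_2=S^2Y-\Lambda^2Y$ we find

$$\mathbb E\,P(X+Y)=\mathcal N(F)\,{\rm PE}\Big\langle\frac{(F-KF^*)Y+KY^2}{1-K}-\frac{V(\Lambda^2Y+KS^2Y)}{1-K^2}\Big\rangle .$$

Insert $\Lambda^2Y=\Lambda^2W-WW^*+S^2W^*$ and $S^2Y=S^2W-WW^*+\Lambda^2W^*$. The result is

$${\rm PE}\langle W^2\rangle\;\mathbb E\,P(X+Y)=\mathcal N(F)\;{\rm PE}[-L]\;\Theta(F,W),\qquad L=\langle FW^*+VS^2W^*\rangle,\tag{3.5}$$

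where

$$\begin{aligned}\Theta={\rm PE}\Big\langle&\frac{W^2+KW^{*2}+(V-2K)WW^*+FW+KF^*W^*-K(FW^*+F^*W)}{1-K}\\&-\frac{V(\Lambda^2W+K\Lambda^2W^*+KS^2W+K^2S^2W^*)}{1-K^2}\Big\rangle.\end{aligned}\tag{3.6}$$

Here $L$ is a finite sum of monomials, so ${\rm PE}[-L]$ is a Laurent polynomial. Inspection of (3.6) shows the symmetry that underlies the duality:

$$\Theta(F,W)=\Theta(\kappa F^*,\kappa W^*).\tag{3.7}$$

### 3.3. The sum over holonomies

Rescale $w_\rho=\kappa^{1/2}U_\rho$. Every term in the argument of (3.6) then has positive order in $\kappa$, for $F$ and for $\tilde F$. Each monomial of (3.5) thus arises in finitely many ways, and the rescaling does not affect the constant term. Define $T(E,k)=\kappa^{\epsilon(E)}\mathcal L_{E,k}[P]$. Explicitly,

$$T(E,k)=(-1)^{\langle Ek+\Lambda^2k\rangle}\kappa^{\epsilon(E)+\frac12\langle k(E+k-\nu)\rangle}\,\mathcal N(F)\oint dU\prod_\rho(\det U_\rho)^{(E+k-\nu)_\rho}\,{\rm PE}[-L]\,\Theta.\tag{3.8}$$

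By (3.2),

$$I(a,m;\beta,e)=\sum_E\sum_{k\in\mathcal K_+}T(E,k),\tag{3.9}$$

where $E$ now runs over all real *virtual* representations of dimension $N$ with classes $a$ and $m$.

The double sum may be rearranged freely. The series $\mathcal L_{E,k}[P]$ contains no negative power of $\kappa$. The order of $\kappa^{\epsilon(E)}$ is $h((1-R_Q)fE-\Lambda^2E)$. At fixed $E(1)=N$ this is a quadratic function with positive definite leading part $\frac1{2|\Gamma|}\sum_{\gamma\neq1}E(\gamma)^2/D(\gamma)$. So finitely many $E$ contribute up to any given order. By section 3.1, finitely many $k$ contribute for each of them.

## 4. $N_f\geq N-1$; the magnetic $so(N_f-N+4)$ theory

For $k\in\mathcal K_+$ define the magnetic holonomy by

$$E+\tilde E=f+u-Dk.\tag{4.1}$$

Its value at $\gamma=1$ is $N+\tilde N=N_f+4$. By section 2.4 the right side is real. Hence, at fixed $k$, (4.1) is a bijection between the real virtual representations of dimensions $N$ and $\tilde N$. We will show that

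$$T(E,k)=\chi(\eta)\,I_M\,\tilde T(\tilde E,k).\tag{4.2}$$

### 4.1. The mesons

As in the large $N$ comparison of Dolan and Osborn [6], the mesons come from the prefactor. We have

$$\frac{G^2-\tilde G^2}C=\frac{F^2-KF^{*2}}\Delta,\qquad\frac{G-\tilde G}C=\frac{F-\kappa F^*}{1-\kappa}.$$

In (3.4), use the first identity for the squares and the second for the cross terms with $\psi^\dagger C_n$. This gives

$$\log\frac{\mathcal N(F)}{\mathcal N(\tilde F)}=\sum_n\frac1{2n}\Big\langle\frac{F_n^2-K^nF_n^{*2}+\psi F_{2n}-K^n\psi F^*_{2n}}{\Delta_n}\Big\rangle .$$

Therefore $\mathcal N(F)=\kappa^{-\epsilon_M}I_M\,\mathcal N(\tilde F)$.

### 4.2. Duality term by term

In the magnetic integral substitute $\tilde W=\kappa W^*$, that is $\tilde U_\rho=U_{\rho^*}^{-1}$. The measure is unchanged, and so is $\Theta$, by (3.7). Since $V^*=V/K$, we have $\tilde L=L^*$. The two polynomial factors are related by

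$${\rm PE}[-L]=(-1)^{\dim L}\det L\;{\rm PE}[-L^*],\qquad\dim L=\langle fk+vS^2k\rangle,$$

where

$$\det L=\chi(\eta)\,\kappa^{\langle\xi k\rangle}\prod_\rho(\det U_\rho)^{-(f+vk+\psi^\dagger v)_\rho}.\tag{4.3}$$

The powers of $\det U_\rho$ are found by differentiating the character $L$ at $U=1$. The sign is $\prod_j\eta_j^{\langle\phi_jk\rangle}=\chi(\eta)$. For cyclic $\Gamma$ the power of $p/q$ is $\frac12\langle(\omega-\omega^{-1})S^2k\rangle$, which vanishes because $k$ is self-dual.

With (4.3) included, the power of $\det U_\rho$ in (3.8) is the $\rho$ component of

$$E+k-\nu-f-vk-\psi^\dagger v=-(\tilde E+k-\nu),$$

where we used (4.1). This is exactly the power in the magnetic integral. The two constant terms therefore coincide, and

$$T(E,k)=(-1)^{n_1}\kappa^{n_2}\,\chi(\eta)\,I_M\,\tilde T(\tilde E,k),$$

with

$$n_1=\langle(E+\tilde E+f)k+vS^2k\rangle,\qquad n_2=\epsilon-\tilde\epsilon-\epsilon_M+\langle\varphi k\rangle,\qquad\varphi=\xi+\tfrac12(E-\tilde E).$$

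*Zero point energies*

The anomaly condition (2.2) says that $\varphi(1)=0$. We may therefore use (2.1), and with (4.1) it gives

$$\begin{aligned}\langle\varphi k\rangle&=h\big(\varphi(E+\tilde E-f)-\psi\varphi\big)\\&=h\big(\xi(E+\tilde E)-\xi f-\psi\xi+\Lambda^2E-\Lambda^2\tilde E-\tfrac12f(E-\tilde E)\big).\end{aligned}$$

By (2.5) this equals $\tilde\epsilon+\epsilon_M-\epsilon$. Thus $n_2=0$.

*Signs*

By (4.1), modulo 2,

$$\langle(E+\tilde E+f)k\rangle=\langle(\psi^\dagger v+vk)k\rangle=2\langle vS^2k\rangle=0 .$$

Now write $k=k'+k''$, where $k''$ contains the pseudoreal constituents and $k'$ is real. Both $S^2k'$ and $S^2k''$ are real, so $\langle vS^2k'\rangle$ and $\langle vS^2k''\rangle$ are even. By (2.11), $vk'=2k'-Dk+Dk''$ is real, so $\langle vk'k''\rangle$ is even too. Hence $n_1$ is even, and (4.2) is proved.

### 4.3. The map of fluxes

Take Stiefel–Whitney classes in (4.1), using (2.11) and (2.12):

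$$\tilde a=a+a_F,\qquad\tilde m=m+e+s+a\tilde a+m_F.\tag{4.4}$$

These classes are the same for all $k\in\mathcal K(\beta,e)$. We can therefore sum (4.2) as in (3.9), and obtain the duality in each flux sector:

$$I(a,m;\beta,e)=\chi(\eta)\,I_M\,\tilde I(\tilde a,\tilde m;\beta,e).\tag{4.5}$$

Apart from a shift fixed by the background, the map is $(e,m)\to(e,m+e)$.

Insert (4.5) in (2.9) and put $\tilde d=d+d_F$, so that $\tilde A=\tilde a+t\tilde d$. Then $Z[A,B]$ equals $I_M\tilde Z[\tilde A,B]$ times $-1$ to the power

$$\int_\Sigma b(e+s)+\int_\Sigma\Big(b(a\tilde a+m_F)+e(da+\tilde d\tilde a+\alpha_F)\Big).$$

The first integral is $\mathfrak q(B)$, by (2.10) and (2.12). For the second, (2.7) and $d_Fa_F=(d+\tilde d)(a+\tilde a)$ give

$$A\tilde A+w_2(\mathcal F)=a\tilde a+m_F+t\,(da+\tilde d\tilde a+\alpha_F).$$

So the second integral is $\int B(A\tilde A+w_2(\mathcal F))$. This completes the proof of the theorem.

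## 5. Global forms of the gauge group

### 5.1. $Spin(N)$ and $SO(N)_\pm$

Take $\mathcal F$ trivial. Let $Z_{A,w}$ be the contribution of bundles with $w_1=A$ and $w_2=w$, so that $Z[A,B]=\sum_w(-1)^{\int Bw}Z_{A,w}$. Put $n_\Sigma=|H^1(\Sigma)|$. There are $n_\Sigma^2$ classes $B$, and (2.10) gives $\sum_B(-1)^{\mathfrak q(B)}=n_\Sigma$. Shifting $B$ by $w$ gives

$$\sum_B(-1)^{\mathfrak q(B)+\int Bw}=n_\Sigma(-1)^{\mathfrak q(w)}.$$

The Fourier transform of (1.2) is then

$$Z_{A,w}=\frac{I_M}{n_\Sigma}\sum_{\tilde w}(-1)^{\mathfrak q(w+\tilde w+A^2)}\,\tilde Z_{A,\tilde w}.\tag{5.1}$$

The indices of the three connected theories are

$$I_{Spin}=n_\Sigma Z_{0,0},\qquad I_{SO_+}=\sum_wZ_{0,w},\qquad I_{SO_-}=\sum_w(-1)^{\mathfrak q(w)}Z_{0,w}.$$

In the first formula, $n_\Sigma$ is the number $2n_\Sigma$ of spin lifts divided by the order of the kernel of $Spin\to SO$. From (5.1) we obtain

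$$I_{Spin(N)}=I_M\,\tilde I_{SO(\tilde N)_-},\qquad I_{SO(N)_+}=I_M\,\tilde I_{SO(\tilde N)_+},\qquad I_{SO(N)_-}=I_M\,\tilde I_{Spin(\tilde N)}.\tag{5.2}$$

The first equality is (5.1) at $A=w=0$, and the second is (1.2) at $A=B=0$. For the third, $\mathfrak q(w)+\mathfrak q(w+\tilde w)=\mathfrak q(\tilde w)+\int w\tilde w$, so the sum over $w$ sets $\tilde w=0$. This proves (1.1) for the indices. For $\Gamma=\mathbb Z_r$ with $r$ even, (5.1) at $A=0$ determines each of the four sectors of [8].

### 5.2. Charge conjugation and $\mathbb Z_{2N_f}$

Gauging charge conjugation means summing over $A$. Setting $B=0$ in (1.2) shows that $O(N)$ with no topological term has the index of $O(\tilde N)$ with no topological term. The $Pin^+(N)$ theory has $w=0$, and by (5.1) it matches $O(\tilde N)$ with weight $(-1)^{\mathfrak q(w_2+w_1^2)}$. The $Pin^-(N)$ theory has $w=A^2$, and matches $O(\tilde N)$ with weight $(-1)^{\mathfrak q(w_2)}$.

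Up to an $SU(N_f)$ rotation, the generator of the axial $\mathbb Z_{2N_f}$ is $\eta={\rm diag}(-1,1,\dots,1)$. It has $w_1(\mathcal F)=t$, so $\tilde A=A+t$. In the magnetic theory it is thus accompanied by charge conjugation, as was found in [2].

### 5.3. Two illustrations

For $\Gamma=\mathbb Z_2$ and trivial $\mathcal F$, let $E$ contain the sign character $n$ times, with $n$ even. Then $\epsilon=n(n-2)/4$, $m=n/2$ mod 2, and $s=1$. The baryon $Q^N$ lies in the sector $n=0$ and contributes $\Lambda^NF$ for both values of $e$. By (2.2), $\Lambda^NF=K\Lambda^{\tilde N-4}\tilde F$, so its partner must contain $\tilde N-4$ magnetic quarks and a further factor $K$.

For $e=0$, (4.4) requires $\tilde m=1$. The partner is in the sector $\tilde n=2$, where two bifundamental gauginos supply $K$. For $e=1$ it requires $\tilde m=0$. The partner is now in the sector $\tilde n=4$, where $K$ is the zero point energy.

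For the quaternion group $\Gamma=Q_8$, let $b_1,b_2,b_3$ be the nontrivial sign characters. The nonzero classes in $H^2(\Sigma)$ are the $b_i^2$, with $\int b_i^2b_j=1-\delta_{ij}$, and $s=0$. For trivial $\mathcal F$ and $E=n_0+\sum n_ib_i+2lv$,

$$\epsilon=l(l+1)+\tfrac14\sum_{1\leq i<j\leq3}(n_i+n_j+2l)(n_i+n_j+2l-2).$$

The orientable sectors of zero energy are $N$, $N-2+2b_i$ and $N-3+b_1+b_2+b_3$. For $\beta=0$ and $e=b_i^2$, the character $\chi$ is trivial only in the sectors $N$ and $N-2+2b_i$. Their fluxes are $m=0$ and $m=e$, and (4.4) exchanges these two ground states.

## 6. $N_f=N-1$; the dyonic dual

Here the magnetic algebra is $so(3)$. Take $A$ and $\mathcal F$ trivial. Flat $SO(3)$ bundles have $\mathfrak q(w_2)=0$, so only such $\tilde w$ contribute to (5.1), and for them $\mathfrak q(B+\tilde w)=\mathfrak q(B)+\int B\tilde w$. Comparing (5.1) with (1.2), we find

$$n_\Sigma\,Z_{0,B}=(-1)^{\mathfrak q(B)}I_M\,\tilde Z[0,B]=\sum_w(-1)^{\int Bw}Z_{0,w}.\tag{6.1}$$

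The left side is the index of $Spin(N)$ in the one-form background $B$. The right side is the index of $SO(N)_+$ in the same background. The index is thus unchanged when the one-form symmetry is gauged. For $B=0$ and lens spaces, this equality was predicted and checked in a series expansion in [8].

This is the relation that the dyonic dual of [2] requires. That description is reached by passing to the magnetic theory, shifting its theta angle by $2\pi$, which exchanges $SO(3)_\pm$, and dualizing back. On the sectors $Z_{0,w}$ the three steps compose to the Fourier transform in (6.1). The electric, magnetic and dyonic descriptions therefore have the same index on every $S^3/\Gamma$ considered here, in every one-form background.
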